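# Power-like models and the finite levels of the Levy scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\kappa$-like models for inaccessible cardinals $\kappa$ that are not $\omega$-Mahlo. Write $\kappa\to\lambda$ if every countable first order theory with a $\kappa$-like model has a $\lambda$-like model. For inaccessible $\kappa$, let $\deg(\kappa)$ be the largest $n\le\omega$ such that $\kappa$ is $n$-Mahlo, where $0$-Mahlo means strongly inaccessible. We prove the following.

**Theorem A.** *If $\kappa$ is inaccessible and $\lambda$ is a regular uncountable cardinal that carries a Jensen square, then $\kappa\to\lambda$.*

**Theorem B.** *Assume $\mathrm V=\mathrm L$.*

*(i) For inaccessible $\kappa$ and $\lambda$, we have $\kappa\to\lambda$ iff $\deg(\lambda)\le\deg(\kappa)$.*

*(ii) If $\deg(\kappa)=n<\omega$, then a completion of $\mathrm{ZFC}$ has a $\kappa$-like model iff it contains the scheme "$\mathrm{Ord}$ is $n$-Mahlo".*

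*(iii) For every uncountable cardinal $\kappa$, the logic with the quantifier "there are at least $\kappa$ many" has a recursively enumerable set of valid sentences.*

**Theorem C.** *Relative to an inaccessible limit of strongly compact cardinals, it is consistent that $\kappa\not\to\lambda$, where $\kappa$ is the first inaccessible cardinal and $\lambda$ is inaccessible but not Mahlo.*

Theorem A answers a question of Shelah. Theorems B and C show that, relative to large cardinals, the transfer problem for non-Mahlo inaccessible cardinals is independent of ZFC.

*Key words.* Power-like model, transfer theorem, Mahlo cardinal, Levy scheme, cardinality quantifier, recursive saturation, square.

## 1. INTRODUCTION

A linearly ordered structure is *$\kappa$-like* if it has cardinality $\kappa$ and all its proper initial segments have smaller cardinality. A model of set theory is $\kappa$-like if it has cardinality $\kappa$ and each of its sets has fewer than $\kappa$ members.

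Enayat [E2] proved that the set-theoretical content of a proper class of indiscernibles over $(\mathrm V,\in,<)$ is the Levy scheme $\Lambda$, which says that Ord is $n$-Mahlo for each standard $n$. The same scheme governs power-like models. A completion of $\mathrm{ZFC}+\Lambda$ has $\kappa$-like models for all uncountable $\kappa$, and if $\kappa$ has the tree property then no other completion of ZFC has a $\kappa$-like model ([E1]; see also [E3]). Here we determine which power-like models each finite level of $\Lambda$ provides.

This is a form of the classical transfer problem, surveyed in [S2]. Under $\mathrm V=\mathrm L$, transfer and completeness theorems have long been known for three kinds of uncountable cardinals:

- successor cardinals, by work of Vaught, Fuhrken, Chang and Jensen;
- singular cardinals, by Keisler [K];
- $\omega$-Mahlo cardinals, by Schmerl and Shelah [SS].

What remains are the inaccessible cardinals of finite degree, starting with the first inaccessible. Schmerl [S1] showed that $\kappa\to\lambda$ fails for these when $\deg(\kappa)<\deg(\lambda)$. The positive problem is raised in [Sh1, §1]. Its first case, whether $\kappa\to\lambda$ holds for inaccessible $\kappa$ and non-Mahlo inaccessible $\lambda$, is recorded by Mohsenipour [M], who proved related end extension theorems. Shelah [Sh2, Question 5.1] asked whether transfer from an inaccessible to a regular non-Mahlo $\lambda$ follows from square at $\lambda$. We take this hypothesis in the sense of Definition 2.2.1(c).

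Our main result is Theorem 4.1, from which the positive assertions of Theorems A and B follow. Part (iii) of Theorem B is new for the inaccessibles of finite degree. For these, Theorem 5.4 gives an explicit proof system.

We build a $\kappa$-like model as the union of a chain of elementary end extensions. The difficulty is at limit stages of uncountable cofinality, where the union may have no elementary end extension at all. In the presence of $\Lambda$, indiscernibles remove this difficulty. Our substitute is an internal increasing sequence of reflecting ordinals in a recursively saturated model. Its tails can be pushed upward one after another while its type over the earlier stages stays fixed, and this carries the construction through any number of steps announced in advance. A square sequence then combines these bounded constructions. Each further level of the Levy scheme lets us pass the inaccessible stages of one further degree.

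Section 2 fixes notation and the square principles. Section 3 contains the model theory, and Section 4 the construction. Theorems A and B are derived in Section 5, and Theorem C in Section 6. Section 7 lists open questions.

**Sources of the methods.** Lemma 3.3 adapts a theorem of Keisler and Morley [KM], and Lemma 3.5 is in the spirit of resplendence [BS]. The use of square to lengthen strategies in Lemma 4.5 follows Velleman [V]. Theorem 2.2.4 follows the pattern of Jensen's proof of [J, Theorem 6.1]. Proposition 5.2 uses the method of Kaufmann [Ka] and Enayat for obtaining a least new ordinal; compare [E2, Theorem 2.4.8]. Section 6 combines Todorčević's walks [T] with Solovay's argument against square above a strongly compact cardinal.

## 2. PRELIMINARIES

### 2.1. Models of set theory

**2.1.1. Definitions.** Unless stated otherwise, $\mathcal L$ is a finite relational language containing $\in$ and $<$. We use the same letter for a structure and its universe.

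**(a)** $\mathrm{ZFC}(\mathcal L)$ is ZFC with separation and collection for all $\mathcal L$-formulae. The axiom GW says that $<$ well-orders the universe.

**(b)** The scheme $\mathrm{Mah}_0(\mathcal L)$ is empty. For $n\ge1$, the scheme $\mathrm{Mah}_n(\mathcal L)$ says that every closed unbounded class of ordinals that is $\mathcal L$-definable with parameters contains an $(n-1)$-Mahlo cardinal. By "Ord is $n$-Mahlo" we mean $\mathrm{Mah}_n=\mathrm{Mah}_n(\{\in\})$. Over ZFC, $\Lambda$ is equivalent to $\bigcup_n\mathrm{Mah}_n$. Put
$$T_n(\mathcal L)=\mathrm{ZFC}(\mathcal L)+\mathrm{GW}+\mathrm{Mah}_n(\mathcal L).$$
If $\kappa$ is $n$-Mahlo, then $T_n(\mathcal L)$ holds in every expansion of $(\mathrm V_\kappa,\in)$ in which $<$ is a well-ordering.

**(c)** For $b\in\mathrm{Ord}^M$, $M(b)$ is the substructure of $M$ on $\mathrm V_b^M$. We write $\bar x\equiv_b\bar y$ if $\bar x$ and $\bar y$ have the same type in $M$ over $M(b)$. Types consist of standard formulae.

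**(d)** An ordinal $r$ of $M$ is *reflecting* if $M(r)\prec M$. This is expressed by the recursive set of formulae "$\mathrm V_r\prec_{\Sigma_l(\mathcal L)}\mathrm V$", for $l\in\omega$.

**(e)** $M\preceq_eN$ means that $N$ is an elementary end extension of $M$, and $M\prec_eN$ adds that $M\ne N$. Every element of $N\setminus M$ then has rank above all ordinals of $M$.

**(f)** A set $X\subseteq M$ is *piecewise coded* if its intersection with each set of $M$ is a set of $M$.

**2.1.2. Facts.** The following are standard; see [BS] and [E2, §2.1].

**(a)** Models of $T_0(\mathcal L)$ have definable Skolem functions.

**(b)** Recursive saturation passes to reducts, to definable structures and to unions of elementary chains. A structure in a finite language that is an element of an $\omega$-nonstandard model of ZFC is recursively saturated.

**(c)** A model of $T_0(\mathcal L)$ is recursively saturated iff it is $\omega$-nonstandard and has cofinally many reflecting ordinals. This follows from (b) and the reflection theorem.

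**(d)** If $\kappa$ is regular, $M\models\mathrm{ZFC}(\mathcal L)$ is $\kappa$-like, and $X\subseteq M$ is piecewise coded, then $(M,X)\models\mathrm{ZFC}(\mathcal L\cup\{X\})$. Collection holds by regularity, and separation follows from collection and piecewise coding.

**2.1.3. Definition.** A model of $T_0(\mathcal L)$ is *pliant* if it is recursively saturated and its ordinals have cofinality $\omega$.

Countable recursively saturated models are pliant, and so are unions of $\preceq_e$-chains of pliant models of length $\omega$. Every element of a recursively saturated $M\models T_0(\mathcal L)$ belongs to a pliant $M'\preceq_eM$: take $M'=\bigcup_{l<\omega}M(r_l)$ for suitable reflecting ordinals $r_0<r_1<\cdots$.

### 2.2. Square principles

For a set $D$ of ordinals, let $\lim D=\{\gamma>0:\sup(D\cap\gamma)=\gamma\}$.

**2.2.1. Definition.** Let $\kappa$ be regular and uncountable.

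**(a)** Let $S$ be a set of limit ordinals. A sequence $\langle C_\alpha:\alpha\in S\rangle$ is *coherent* if, for each $\alpha\in S$:

- $C_\alpha\subseteq S\cap\alpha$ is closed in $\alpha$;
- $C_\alpha$ is unbounded in $\alpha$ if $\mathrm{cf}(\alpha)>\omega$;
- $C_\beta=C_\alpha\cap\beta$ for all $\beta\in C_\alpha$.

**(b)** $\square^n(\kappa)$ asserts that there are sets $S_0,\dots,S_n\subseteq\kappa$ and coherent sequences $\langle C^m_\alpha:\alpha\in S_m\rangle$, for $m\le n$, such that:

- $S_n$ contains a club of $\kappa$;
- $\mathrm{otp}(C^0_\alpha)<\alpha$ for $\alpha\in S_0$;
- $C^m_\alpha\subseteq S_{m-1}$ for $m\ge1$ and $\alpha\in S_m$.

**(c)** A *Jensen square* on $\kappa$ is a sequence $\langle c_\alpha:\alpha\in S\rangle$, indexed by a club $S\subseteq\kappa$ of limit ordinals, such that $c_\alpha$ is a club in $\alpha$ of order type less than $\alpha$, and every limit point $\beta<\alpha$ of $c_\alpha$ belongs to $S$ and satisfies $c_\beta=c_\alpha\cap\beta$.

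A Jensen square yields $\square^0(\kappa)$ by passing to limit points. The usual principle $\square_\nu$ provides a Jensen square on $\nu^+$.

**2.2.2. Lemma.** *In $\square^n(\kappa)$ we may require that $\mathrm{otp}(C^0_\alpha)\le\min C^0_\alpha$ whenever $C^0_\alpha\neq\varnothing$.*

**Proof.** Suppose $C^0_\alpha\ne\varnothing$. Let $\gamma_0=\min C^0_\alpha$, and let $\gamma_{k+1}$ be the element $\gamma$ of $C^0_\alpha$ with $\mathrm{otp}(C^0_\alpha\cap\gamma)=\gamma_k+1$, if there is one. These ordinals increase. If there were infinitely many, their supremum $\gamma\le\alpha$ would satisfy $\mathrm{otp}(C^0_\gamma)=\gamma$. So there is a last one, $\gamma_k$, and $\mathrm{otp}(C^0_\alpha)\le\gamma_k+1$.

Replace $C^0_\alpha$ by $C^0_\alpha\setminus(\gamma_k+1)$. Each $\beta$ in this set gives rise to the same finite sequence $\gamma_0,\dots,\gamma_k$, so coherence is preserved. $\square$

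For a singular ordinal $\alpha$ of L, let $\eta(\alpha)$ be the least $\eta\ge\alpha$ such that a function witnessing the singularity of $\alpha$ is definable over $J_\eta$. We quote Jensen's global square theorem together with a feature of its construction. See the proofs of [J, Theorems 5.1 and 6.1], or [D, VI.6 and VII.1]. Clause (b) is needed only for $n\ge1$.

**2.2.3. Theorem.** (Jensen) *Assume $\mathrm V=\mathrm L$. There is a definable assignment, to each singular limit ordinal $\alpha$, of a club $c_\alpha\subseteq\alpha$ of order type less than $\alpha$, such that for every limit point $\beta<\alpha$ of $c_\alpha$:*

**(a)** *$\beta$ is singular and $c_\beta=c_\alpha\cap\beta$.*

**(b)** *If $\alpha$ and $\beta$ are uncountable cardinals and $\eta(\beta)>\beta$, then there is a $\Sigma_0$-elementary map $\pi:J_{\eta(\beta)}\to J_{\eta(\alpha)}$ with $\pi(\beta)=\alpha$.*

**2.2.4. Theorem.** *Assume $\mathrm V=\mathrm L$. If $\kappa$ is inaccessible and not $(n+1)$-Mahlo, then $\square^n(\kappa)$ holds.*

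**Proof.** Let $S_m$ be the set of uncountable limit cardinals below $\kappa$ that are not $m$-Mahlo. Then $S_0\subseteq\dots\subseteq S_n$, the set $S_0$ consists of the singular cardinals below $\kappa$, and $S_n$ contains a club. For any singular cardinal $\alpha$, let $C^0_\alpha$ consist of the limit points of $c_\alpha$ below $\alpha$ that are uncountable limit cardinals. This sequence is as required.

Fix $m\ge1$. Let $R$ be the set of $\alpha\in S_m$ for which there is $\nu>\alpha$ with
$$\mathrm L_\nu\models\mathrm{ZF}^-+\text{“}\alpha\text{ is regular and some club of }\alpha\text{ contains no }(m-1)\text{-Mahlo cardinal”}.$$
Let $\nu(\alpha)$ be the least such $\nu$. Every regular member of $S_m$ is in $R$.

*Case 1: $\alpha\in R$.* For $\beta<\alpha$, let $X_\beta$ be the Skolem hull of $\beta\cup\{\alpha\}$ in $\mathrm L_{\nu(\alpha)}$. Let $C^m_\alpha$ be the set of uncountable limit cardinals $\beta<\alpha$ with $X_\beta\cap\alpha=\beta$. This set is closed. Each of the countably many Skolem functions, restricted to arguments and values below $\alpha$, is an element of $\mathrm L_{\nu(\alpha)}$, and so has a club of closure points in $\alpha$. Hence $C^m_\alpha$ is unbounded if $\mathrm{cf}(\alpha)>\omega$.

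Let $\beta\in C^m_\alpha$. Some club witnessing the displayed statement belongs to $X_\beta$, and therefore contains $\beta$. Since $\mathcal P(\beta)\subseteq\mathrm L_\alpha$, we get $\beta\in S_{m-1}$. The transitive collapse of $X_\beta$ is some $\mathrm L_{\bar\nu}$, and it sends $\alpha$ to $\beta$. By elementarity and the minimality of $\nu(\alpha)$, we have $\beta\in R$ and $\nu(\beta)=\bar\nu$. The collapse respects Skolem hulls, so $C^m_\beta=C^m_\alpha\cap\beta$.

*Case 2: $\alpha\in S_m\setminus R$.* Then $\alpha$ is singular. Put $C^m_\alpha=C^0_\alpha$. For coherence it suffices to show that $C^0_\alpha\cap R=\varnothing$. Suppose $\beta$ is in this intersection. No function definable over $\mathrm L_{\nu(\beta)}=J_{\nu(\beta)}$ singularizes $\beta$, so $\mathrm L_{\nu(\beta)}\in J_{\eta(\beta)}$. Take $\pi$ as in Theorem 2.2.3(b). Then $\pi(\mathrm L_{\nu(\beta)})$ is a level of L witnessing that $\alpha\in R$, a contradiction. $\square$

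**2.2.5. Remark.** If $0^\#$ does not exist, then $\square^0(\kappa)$ holds for every inaccessible $\kappa$ that is not Mahlo. By the covering lemma every singular cardinal is singular in L, so we can restrict the sequence $\langle C^0_\alpha\rangle$ of L to the cardinals of V.

## 3. END EXTENSIONS OF PLIANT MODELS

All models in this section satisfy $T_0$ in their language. Let $p$ be a complete type over $M$, in any set of variables. We write $M[p]$ for the elementary extension of $M$ generated by $M$ and a realization of $p$. Call $p$ *locally realized* if, for each $b\in\mathrm{Ord}^M$, every restriction of $p$ to finitely many variables and to parameters from $M(b)$ is realized in $M$.

**3.1. Lemma.** *If $p$ is locally realized, then $M\preceq_eM[p]$.*

**Proof.** Suppose $p$ contains the formula $t(\bar v,x)\in z$, where $t$ is a Skolem term and $x,z\in M(b)$. Let $\bar a$ realize in $M$ the restriction of $p$ to $\bar v$ and $M(b)$. Then $y=t(\bar a,x)$ is a member of $z$, so $y\in M(b)$. Hence $p$ contains $t(\bar v,x)=y$. $\square$

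**3.2. Lemma.** *Let $M$ be recursively saturated, and let $\bar x$ be a finite tuple from $M$.*

**(a)** *If $r$ is reflecting and $b<r$, then for each $h\in\mathrm{Ord}^M$ there is $(r',\bar x')\equiv_b(r,\bar x)$ with $r'>h$.*

**(b)** *If $b$ is a limit ordinal and $\bar x\equiv_{b+1}\bar x'$, then for each $y$ there is $y'$ with $(\bar x,y)\equiv_b(\bar x',y')$.*

**Proof.** In (a) we may replace $b$ by $b+\omega$, so in both parts $b$ is a limit ordinal. The *$\varphi$-trace* of a tuple $\bar u$ is the set $\{z\in\mathrm V_b:\varphi(z,\bar u)\}$, an element of $M(b+1)$. Since $\mathrm V_b$ is closed under pairing, two tuples are $\equiv_b$-equivalent iff they have the same $\varphi$-trace for each $\varphi$. Thus both parts ask us to realize a recursive type with finitely many parameters, and it suffices to match finitely many traces.

For (a), consider the class of ordinals $r'$ such that, for some $\bar x'$, the tuple $(r',\bar x')$ has the given finitely many traces. This class is definable from parameters in $M(r)$. If it were bounded, it would have a bound in $M(r)$, since $M(r)\prec M$. But it contains $r$.

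For (b), the assertion that some $y$ gives $(\bar x,y)$ the required traces has its parameters in $M(b+1)$. So it also holds of $\bar x'$. $\square$

**3.3. Lemma.** *Let $B$ be pliant and let $\delta$ be an ordinal. There is a pliant $A\succ_eB$ with $|A|\le|B|+|\delta|$ such that $\mathrm{Ord}^A\setminus B$ contains an increasing sequence $\langle i_\xi:\xi\le\delta\rangle$.*

**Proof.** Fix reflecting ordinals $h_0<h_1<\cdots$ cofinal in $B$. We choose sets $H_m\in B$, all of whose members are reflecting ordinals, such that:

1. $B\models|H_m|=h_{m+1}$;
2. $H_m$ is a set of order indiscernibles over $B(h_m)$;
3. increasing tuples from $H_{m+1}$ have the same types over $B(h_m)$ as increasing tuples from $H_m$.

Every set of ordinals in $B$ of size at least $h_{m+2}$ has a subset satisfying (1) and (2). Indeed, for finitely many formulae this is the Erdős–Rado theorem in $B$, because $2^{|\mathrm V_{h_m}|}<h_{m+1}$ and $\beth_\omega(h_{m+1})<h_{m+2}$. Recursive saturation then handles all formulae at once.

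Recursive saturation also gives a set of $h_2$ reflecting ordinals, which we thin to obtain $H_0$. Given $H_m$, use Lemma 3.2(a) to find $(r',H')\equiv_{h_m}(h_{m+1},H_m)$ with $r'>h_{m+3}$. The members of $H'$ are reflecting, and its increasing tuples have the same types over $B(h_m)$ as those of $H_m$. Thin $H'$ to obtain $H_{m+1}$.

Define a type $p$ over $B$ in variables $v_\xi$, for $\xi\le\delta+1$. If $\xi_1<\dots<\xi_k$, put $\varphi(v_{\xi_1},\dots,v_{\xi_k},z)$ in $p$ iff, for all large $m$, it holds of the increasing $k$-tuples from $H_m$. This type is complete and locally realized. Let $\langle i_\xi:\xi\le\delta+1\rangle$ realize it in $B[p]\succeq_eB$.

The $i_\xi$ are distinct and indiscernible over $B$, so they lie outside $B$. Since $i_{\delta+1}$ is reflecting, $B[p](i_{\delta+1})$ is a recursively saturated elementary end extension of $B$. Let $A$ be a pliant elementary initial segment of it that contains $i_\delta$. $\square$

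A *ladder* in a model $M$ is a sequence $\bar a=\langle a_l:l<\omega\rangle$ such that $a_1<a_2<\cdots$ are reflecting and $a_0\in M(a_1)$. It need not be coded in $M$.

- Suppose $M$ is $\omega$-nonstandard, $M\preceq_eN$, and $N$ is generated by $M$ and a ladder $\bar a$ with $a_1\notin M$. Then $N=\bigcup_{l\geq 1}N(a_l)$, so $N$ is pliant.

**3.4. Lemma.** (Stretching) *Let $\bar a$ be a ladder in a pliant model $B$. Suppose that $a_0$ is a function, $i\in B(b)$, and $a_0(i)$ is a reflecting ordinal greater than $b$. Then there are a pliant $A\succ_eB$ with $|A|=|B|$ and a ladder $\bar a'$ in $A$ such that $\bar a'\equiv_b\bar a$ and $a_0'(i)\notin B$.*

**Proof.** Fix a nonstandard $e\in\omega^B$, and put $b_m=b+\omega\cdot(e-m)$ for standard $m$. These are limit ordinals of $B$, and
$$a_0(i)>b_0>b_1>\dots>b.$$
Fix also a sequence $b_0=h_0<h_1<\cdots$ cofinal in $\mathrm{Ord}^B$. We construct tuples $\bar x^m=(x^m_0,\dots,x^m_m)$ in $B$ such that:

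1. $\bar x^m\equiv_{b_m}(a_0,\dots,a_m)$;
2. $x^m_0(i)>h_m$;
3. $(x^{m+1}_0,\dots,x^{m+1}_m)\equiv_{h_m}\bar x^m$.

Start with $x^0_0=a_0$. Given $\bar x^m$, Lemma 3.2(b) provides $y$ with
$$(\bar x^m,y)\equiv_{b_{m+1}}(a_0,\dots,a_{m+1}).$$
By (1) and (2), $x^m_0(i)$ is a reflecting ordinal above $h_m$. Lemma 3.2(a) therefore provides $\bar x^{m+1}\equiv_{h_m}(\bar x^m,y)$ with $x^{m+1}_0(i)>h_{m+1}$. Since $b_{m+1}<h_m$, all three conditions hold.

Let $p$ consist of the formulae $\varphi(v_0,\dots,v_l,z)$, with $z\in B$, such that $B\models\varphi(x^m_0,\dots,x^m_l,z)$ for all large $m$. By (3), $p$ is complete and locally realized. Let $A=B[p]$, and let $\bar a'$ be the generating realization. By (1), $\bar a'\equiv_b\bar a$, and in particular $\bar a'$ is a ladder. By (2), $a'_0(i)\notin B$. Hence $a_1'\notin B$, and $A$ is pliant. $\square$

The next two lemmas are used only to pass inaccessible stages.

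**3.5. Lemma.** (Expansion) *Let $\mathcal L\subseteq\mathcal L'$, and let $W\prec_eW^+$ be pliant $\mathcal L'$-structures. Every pliant $B\succeq_eW^+{\restriction}\mathcal L$ has a pliant $\mathcal L'$-expansion $W'$ with $W\preceq_eW'$.*

**Proof.** Within a model of $T_0(\mathcal L)$, call a set $z$ an *approximation of height $r$* if it is an $\mathcal L'$-expansion of the $\mathcal L$-structure induced on $\mathrm V_r$. For standard $j$ and $l$, define $\mathcal L$-formulae $\theta_{j,l}(z)$ as follows.

- $\theta_{0,l}(z)$ says that $z$ is an approximation.
- $\theta_{j+1,l}(z)$ says that $z$ is an approximation with $\Sigma_l$-elementary extensions of arbitrarily large height that satisfy $\theta_{j,l}$.

These formulae become stronger as $j$ and $l$ increase. Call $z$ *extendible* if it satisfies all of them.

By induction on $j$, the reflection theorem shows that in $W^+$ every $\Sigma_l(\mathcal L')$-elementary rank initial segment satisfies $\theta_{j,l}$. Let $r\notin W$ be reflecting in $W^+$, and put $z_0=W^+(r)$. Then $W\preceq z_0$. Also $z_0$ is extendible in $W^+{\restriction}\mathcal L$, and hence in $B$.

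Suppose $z$ is extendible in $B$ and $h\in\mathrm{Ord}^B$. The recursive type
$$\{\mathrm{height}(z')>h\}\cup\{z\prec_{\Sigma_l}z'\wedge\theta_{l,l}(z'):l\in\omega\}$$
is finitely satisfiable, since $\theta_{l+1,l}(z)$ holds for each $l$. So $z$ has an extendible elementary extension of height above $h$.

As $B$ has cofinality $\omega$, we obtain an elementary chain $z_0\prec z_1\prec\cdots$ of approximations whose heights are cofinal in $B$. Its union $W'$ is an expansion of $B$ with $W\preceq_eW'$. It is recursively saturated by Fact 2.1.2(b), and hence pliant. $\square$

**3.6. Lemma.** *For each $\mathcal L$ there is a finite $\mathcal L^*\supseteq\mathcal L$ with the following property. If $n\ge1$ and $B\models T_n(\mathcal L)$ is pliant, then there is a pliant $W\models T_{n-1}(\mathcal L^*)$ such that:*

**(a)** *$|W|=|B|$ and $B\preceq_eW{\restriction}\mathcal L$.*

**(b)** *If $W'\equiv W$ is recursively saturated, of any cofinality, then $W'{\restriction}\mathcal L$ has a pliant elementary end extension of the same cardinality.*

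**Proof.** Let $\mathcal L^*$ consist of $\mathcal L$, a disjoint copy of $\mathcal L$, and a symbol for the graph of a unary function $f$.

By Lemma 3.3, take a pliant $A\succ_eB$ of the same cardinality, and fix $c\in\mathrm{Ord}^A\setminus B$. By $\mathrm{Mah}_n(\mathcal L)$ and recursive saturation, $A$ has a reflecting $(n-1)$-Mahlo cardinal $k>c$. Let $r>k$ be reflecting. Within $A$, choose an elementary submodel $H$ of $A(r)$ of size $k$ that includes $\mathrm V_k\cup\{k\}$, and a bijection $g:H\to\mathrm V_k$.

Expand $A(k)$ by interpreting the copy of $\mathcal L$ as the image of $H$ under $g$, and $f$ as $g{\restriction}\mathrm V_k$. This expansion is an element of $A$. It is therefore recursively saturated, and it satisfies $T_{n-1}(\mathcal L^*)$ by the choice of $k$. Let $W$ be a pliant elementary initial segment of it that contains $c$. Then (a) holds.

Since $A(k)\prec H$, the theory of $W$ says that $f$ is an elementary embedding of the $\mathcal L$-reduct into the copy, and that the range of $f$ is a level $\mathrm V_\alpha$ of the copy. Let $W'$ be as in (b). Its copy is recursively saturated and, up to isomorphism, is an elementary end extension of $W'{\restriction}\mathcal L$. A pliant elementary initial segment of the copy that contains $\alpha$ witnesses (b). $\square$

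## 4. BUILDING $\kappa$-LIKE MODELS

**4.1. Theorem.** *Let $\kappa$ be regular and uncountable, and assume $\square^n(\kappa)$. Then every pliant model of $T_n(\mathcal L)$ of cardinality less than $\kappa$ has a $\kappa$-like elementary end extension. In particular, every consistent $\mathcal L$-theory extending $T_n(\mathcal L)$ has a $\kappa$-like model.*

The proof uses a definition and three lemmas. Fix $\kappa$, and let $\mathcal K_n(\mathcal L)$ be the set of pliant models of $T_n(\mathcal L)$ that belong to $H_\kappa$. All choices below are made by means of a fixed well-ordering of $H_\kappa$.

**4.2. Definition.** Let $\mathcal K=\mathcal K_n(\mathcal L)$. An *index set* is a closed set $D\subseteq\kappa$ with a largest element $\delta$. A *position on $D$* consists of models $B_\gamma$ for $\gamma\in D$, and $A_\gamma$ for $\gamma\in D\cap\delta$, such that:

1. $B_\gamma\preceq_eA_\gamma\preceq_eB_{\gamma'}$ whenever $\gamma<\gamma'$;
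2. each $A_\gamma$ is in $\mathcal K$, and $B_\gamma\in\mathcal K$ if $\gamma\notin\lim D$;
3. $B_\gamma=\bigcup_{\beta\in D\cap\gamma}A_\beta$ if $\gamma\in\lim D$.

An *answer* to this position is a model $A_\delta\in\mathcal K$ with $B_\delta\preceq_eA_\delta$. A *strategy* is a partial function that assigns answers to positions. A position *follows* the strategy $\sigma$ if each of its $A_\gamma$ is the answer of $\sigma$ to its restriction to $D\cap(\gamma+1)$. We say that $\sigma$ *works on $D$* if it answers every position on $D$ that follows it.

**4.3. Lemma.** *There is a strategy for $\mathcal K_0(\mathcal L)$ that works on every $D$ with $\mathrm{otp}(D\cap\max D)\le\min D$.*

**Proof.** Put $\delta_0=\min D$. In this proof we index the models by the place $\xi\le\delta_0$ of their stage in $D$.

Given $B_0$, use Lemma 3.3 to obtain $A_0$ and an increasing sequence $\langle i_\xi:\xi\le\delta_0\rangle$ in $\mathrm{Ord}^{A_0}\setminus B_0$. Let $d=i_{\delta_0}+1$. By recursive saturation, $A_0$ contains an increasing function with domain $d$ all of whose values are reflecting ordinals above $d$. Let $\bar a^0$ be a ladder in $A_0$ that begins with this function.

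Along with each answer $A_\xi$ we choose a ladder $\bar a^\xi$ in $A_\xi$. Writing $b_\xi=a^\xi_0(i_\xi)$, we maintain:

1. $b_\xi\notin B_\xi$;
2. $\bar a^\xi\equiv_{b_\eta}\bar a^\eta$ for all $\eta<\xi$.

These hold for $\xi=0$. By (1), the ordinals $b_\xi$ increase. Since $d<b_0$, condition (2) ensures that each $a^\xi_0$ is an increasing function on $d$ with reflecting values.

At a successor stage $\xi+1$, the model $B_{\xi+1}$ is pliant. Apply Lemma 3.4 in it to $\bar a^\xi$, with $b=b_\xi$ and $i=i_{\xi+1}$. This gives $A_{\xi+1}$ and $\bar a^{\xi+1}$ satisfying (1) and (2).

At a limit stage $\xi$, the ordinals $b_\eta$ for $\eta<\xi$ are cofinal in $B_\xi$, by (1). So by (2),
$$p=\bigcup_{\eta<\xi}\mathrm{tp}\big(\bar a^\eta/B_\xi(b_\eta)\big)$$
is a complete, locally realized type over $B_\xi$. Let $A_\xi=B_\xi[p]$, with generating realization $\bar a^\xi$. Then (2) holds, and $B_\xi\preceq_eA_\xi$ by Lemma 3.1.

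For $\eta<\xi$, condition (2) implies that $a^\xi_0(i_\eta)$ exceeds every ordinal below $b_\eta$. Since $i_\eta<i_\xi$, so does $b_\xi$. This proves (1). It follows that $a^\xi_1\notin B_\xi$, so $A_\xi$ is pliant. All these models have cardinality less than $\kappa$, since $\kappa$ is regular. $\square$

**4.4. Lemma.** *Let $n\ge1$ and $S\subseteq\kappa$. Suppose some strategy $\sigma$ for $\mathcal K_{n-1}(\mathcal L^*)$ works on every $D$ with $\lim D\subseteq S$. Then some strategy for $\mathcal K_n(\mathcal L)$ works on every $D$ with $(\lim D)\cap\max D\subseteq S$.*

**Proof.** Alongside the given position we build a position for $\mathcal K_{n-1}(\mathcal L^*)$, on the same index set, that follows $\sigma$. Its models are denoted $W_\gamma$ and its answers $W^\sigma_\gamma$. We arrange that $W_\gamma{\restriction}\mathcal L=B_\gamma$ for $\gamma>\min D$. Whenever $W^\sigma_\gamma$ has been obtained, we use Lemma 3.3 to choose a pliant $W^+_\gamma\succ_eW^\sigma_\gamma$ of the same cardinality, and we answer
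$$A_\gamma=W^+_\gamma{\restriction}\mathcal L.$$

At the first stage, $W_\gamma$ is obtained from $B_\gamma$ by Lemma 3.6.

Suppose $\gamma$ is the successor of $\beta$ in $D$. Then $B_\gamma$ is pliant and $B_\gamma\succeq_eW^+_\beta{\restriction}\mathcal L$. Lemma 3.5 gives a pliant expansion $W_\gamma$ of $B_\gamma$ with $W^\sigma_\beta\preceq_eW_\gamma$.

Suppose $\gamma\in\lim D$. Let $W_\gamma=\bigcup_{\beta\in D\cap\gamma}W^\sigma_\beta$. Its $\mathcal L$-reduct is $B_\gamma$.

In each case $\sigma$ supplies $W^\sigma_\gamma$, unless $\gamma\in\lim D\setminus S$. In that event $\gamma=\max D$. The model $W_\gamma$ is recursively saturated and elementarily equivalent to $W_{\min D}$, so Lemma 3.6(b) supplies the answer $A_\gamma$ directly. $\square$

**4.5. Lemma.** *Let $\langle C_\alpha:\alpha\in S\rangle$ be coherent. Suppose a strategy $\tau$ for $\mathcal K$ works on every $D$ whose maximum $\alpha$ is in $S$ and satisfies $D\cap\alpha\subseteq C_\alpha$. Then some strategy $\sigma$ for $\mathcal K$ works on every $D$ with $\lim D\subseteq S$.*

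**Proof.** Consider a position on $D$, where $\lim D\subseteq S$ and $\delta=\max D$. If $\delta\notin\lim D$, let $\sigma$ answer $B_\delta$ itself. For $\beta\in\lim D$, put $E_\beta=C_\beta\cap\lim D$. If $\delta\in\lim D$, let $\sigma$ give the answer of $\tau$ to the restriction of the position to the closed set $E=E_\delta\cup\{\delta\}$.

Assume that the original position follows $\sigma$. We must check that this restriction is a position and that it follows $\tau$. Coherence gives $E_\beta=E\cap\beta$ for every $\beta\in E$.

If $\beta\in\lim E$, then $B_\beta$ is the union of the $A_\gamma$ for $\gamma\in E\cap\beta$. If $\beta\in E\setminus\lim E$, then $E_\beta$ is bounded in $\beta$. This forces $\mathrm{cf}(\beta)=\omega$, since otherwise $C_\beta$ and $\beta\cap\lim D$ would both be club in $\beta$. So $B_\beta$ is the union of an $\omega$-chain from $\mathcal K$, and belongs to $\mathcal K$. Thus the restriction is a position.

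Finally, for $\beta\in E_\delta$, the model $A_\beta$ is the answer of $\tau$ on $E_\beta\cup\{\beta\}=E\cap(\beta+1)$. So the restriction follows $\tau$, and $\tau$ answers it. $\square$

**Proof of Theorem 4.1.** Fix witnesses to $\square^n(\kappa)$ as in Lemma 2.2.2. We show by induction on $m\le n$ that, for every $\mathcal L$, some strategy for $\mathcal K_m(\mathcal L)$ works on all $D$ with $\lim D\subseteq S_m$.

For $m=0$, suppose $\alpha=\max D$ and $D\cap\alpha\subseteq C^0_\alpha$. Then $\mathrm{otp}(D\cap\alpha)\le\min D$. So Lemma 4.3 verifies the hypothesis of Lemma 4.5.

For $m\ge1$, apply the induction hypothesis to $\mathcal L^*$, and then Lemma 4.4 with $S=S_{m-1}$. Since $C^m_\alpha\subseteq S_{m-1}$, the resulting strategy satisfies the hypothesis of Lemma 4.5 for $\langle C^m_\alpha:\alpha\in S_m\rangle$. This completes the induction.

Let $\sigma$ be the strategy obtained for $m=n$, and let $C\subseteq S_n$ be a club. Build $B_\gamma$ and $A_\gamma$, for $\gamma\in C$, starting with the given model. Let $\sigma$ choose each $A_\gamma$. At successor points let $B_\gamma$ be a proper extension of the preceding answer, given by Lemma 3.3, and at limit points take unions.

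The result is a strictly increasing $\preceq_e$-chain of length $\kappa$ of models of size less than $\kappa$. Its union is $\kappa$-like. For the last assertion of the theorem, start with a countable recursively saturated model of the given theory. $\square$ (Theorem 4.1)

## 5. TRANSFER AND COMPLETENESS

The case $n=0$ of the next theorem gives Theorem A.

**5.1. Theorem.** *If $\kappa$ is $n$-Mahlo, $\lambda$ is regular and uncountable, and $\square^n(\lambda)$ holds, then $\kappa\to\lambda$.*

**Proof.** Let $\mathfrak A$ be a $\kappa$-like structure in a countable language. We may assume that $\mathfrak A=(\mathrm V_\kappa,R_0,R_1,\dots)$ is relational, with $R_0$ as its order. Let $X=\{(i,\bar x):R_i(\bar x)\}$, and let $<$ well-order $\mathrm V_\kappa$.

The structure $(\mathrm V_\kappa,\in,<,X)$ satisfies $T_n(\{\in,<,X\})$ and the statement that the $R_0$-predecessors of any element form a set. By Theorem 4.1 its theory has a $\lambda$-like model. The structure decoded from $X$ in that model is $\lambda$-like and elementarily equivalent to $\mathfrak A$. $\square$

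The following converse to Theorem 4.1 needs neither GW nor the symbol $<$.

**5.2. Proposition.** *If $\kappa$ is $n$-Mahlo, then every $\kappa$-like model $N$ of $\mathrm{ZFC}(\mathcal L)$ satisfies $\mathrm{Mah}_n(\mathcal L)$.*

**Proof.** We use induction on $n$, for all $\mathcal L$ simultaneously. The case $n=0$ is trivial. Let $n\ge1$, and let $D$ be a definable closed unbounded class of $N$. Write $N$ as the union of a continuous, strictly increasing chain of elementary initial segments of size less than $\kappa$. Since $\kappa$ is $n$-Mahlo, some member $M$ of this chain contains the parameters of $D$ and is $\alpha$-like for an $(n-1)$-Mahlo cardinal $\alpha$.

Fix $c\in\mathrm{Ord}^N\setminus M$. Within $N$, take a limit ordinal $r>c$ and a well-ordering $w$ of $\mathrm V_r$, and form $\mathfrak A=(\mathrm V_r,\in,D\cap r,w,c)$. A *name* is a pair $s=(t,x)\in M$, where $t$ is a Skolem term for $\mathfrak A$ in the sense of $N$. Its *value* is $\mathrm{val}(s)=t^{\mathfrak A}(x)$, computed in $N$. The set $H$ of all values satisfies $M\cup\{c\}\subseteq H\preceq\mathfrak A$.

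The relations "$\mathrm{val}(s)=x$", "$\mathrm{val}(s)\in\mathrm{val}(s')$" and "$\mathrm{val}(s)$ is an ordinal" are piecewise coded in $M$. By Fact 2.1.2(d), $M$ satisfies ZFC with these relations added. The names of ordinals outside $M$ form a nonempty definable class in this expansion. If $H\setminus M$ had no least ordinal, dependent choice would yield an $\omega$-sequence of names in $M$ with decreasing values, contradicting foundation in $N$. So there is a least ordinal $k\in H\setminus M$, and the elements of $H$ of rank below $k$ are exactly those of $M$.

Since $D$ is cofinal in $M$, the structure $H$ regards $k$ as a limit point of $D$. Hence $k\in D$.

For each $Y\in H$, the set $Y\cap M$ is piecewise coded in $M$. So $(M,Y\cap M)$ satisfies ZFC in the expanded language and, by the induction hypothesis, $\mathrm{Mah}_{n-1}$ in that language. It follows that $H$ regards $k$ as inaccessible. If $n\ge2$, it also follows that every club of $k$ in $H$ contains an $(n-2)$-Mahlo cardinal. Thus $k$ is $(n-1)$-Mahlo in $H$, hence in $\mathfrak A$, and hence in $N$. $\square$

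**5.3. Theorem.** *Suppose $\kappa$ is $n$-Mahlo and $\square^n(\kappa)$ holds. A completion of $\mathrm{ZFC}$ has a $\kappa$-like model iff it contains $\mathrm{Mah}_n$.*

**Proof.** One direction is Proposition 5.2. For the other, by Theorem 4.1 it suffices to expand a countable $M\models\mathrm{ZFC}+\mathrm{Mah}_n$ to a model of $T_n(\{\in,<\})$.

Force over $M$ with the injections whose domain is an ordinal, ordered by extension. This is the standard forcing for global choice; see [F]. It adds no sets, its forcing relation is definable for each formula, and it yields an order $<$ with $(M,<)\models T_0(\{\in,<\})$.

Let $n\ge1$, and suppose a condition $p$ forces a formula to define a closed unbounded class $\dot D$. In $M$, take an $(n-1)$-Mahlo cardinal $k$ such that $\mathrm V_k$ contains $p$ and the parameters and is sufficiently elementary in $\mathrm V$. Build a chain $\langle p_\xi:\xi<k\rangle$ of extensions of $p$ in $\mathrm V_k$, so that $p_{\xi+1}$ forces some ordinal in $(\xi,k)$ into $\dot D$. Unions at limit stages remain in $\mathrm V_k$ because $k$ is regular. The union of the chain forces $k\in\dot D$. By density, $(M,<)\models\mathrm{Mah}_n(\{\in,<\})$. $\square$

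Let $\mathbb L(Q)$ be first order logic with an additional quantifier $Q$. A sentence is *$\kappa$-valid* if it holds in all structures when $Q$ is read as "there are at least $\kappa$ many". We may assume that vocabularies are relational and avoid $\in$ and $<$.

Given a sentence $\varphi$ of $\mathbb L(Q)$, let $\mathcal L_\varphi$ consist of its symbols together with $\in$, $<$ and a new unary predicate $U$. Obtain the first order sentence $\varphi^\dagger$ by relativizing the ordinary quantifiers to $U$ and translating $Qx\,\psi$ as "the class $\{x\in U:\psi^\dagger\}$ is not a set".

**5.4. Theorem.** (Completeness) *Suppose $\kappa$ is $n$-Mahlo and $\square^n(\kappa)$ holds. The following are equivalent for a sentence $\varphi$ of $\mathbb L(Q)$:*

*(i) $\varphi$ is $\kappa$-valid.*

*(ii) $T_n(\mathcal L_\varphi)+\exists x\,U(x)\vdash\varphi^\dagger$.*

**Proof.** In a $\kappa$-like model of $\mathrm{ZFC}(\mathcal L_\varphi)$, a definable class has cardinality $\kappa$ iff it is not a set. So such a model satisfies $\varphi^\dagger$ iff the structure it induces on $U$ satisfies $\varphi$.

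If (i) fails, then by the Löwenheim–Skolem theorem for $\mathbb L(Q)$ there is a counterexample with universe $U\subseteq\mathrm V_\kappa$. The corresponding expansion of $\mathrm V_\kappa$ refutes (ii).

If (ii) fails, then Theorem 4.1 gives a $\kappa$-like model of $T_n(\mathcal L_\varphi)+\exists x\,U(x)+\neg\varphi^\dagger$. The structure it induces on $U$ refutes (i). $\square$

- In particular, if $0^\#$ does not exist and $\kappa$ is the first inaccessible, then the $\kappa$-valid sentences are exactly the laws of the quantifier "there is a proper class of" that are provable from ZFC and global choice in the expanded language.

**Proof of Theorem B.** Assume $\mathrm V=\mathrm L$. By Theorem 2.2.4, $\square^n(\kappa)$ holds whenever $\deg(\kappa)=n<\omega$. So (ii) follows from Theorem 5.3.

For (i), suppose first that $\deg(\lambda)\le\deg(\kappa)$. If $\deg(\lambda)$ is finite, apply Theorem 5.1 with $n=\deg(\lambda)$. Otherwise $\kappa$ is $\omega$-Mahlo, and then $\kappa\to\lambda$ holds for every uncountable $\lambda$ by [SS].

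The other direction of (i) is due to Schmerl [S1], and can also be seen as follows. Suppose $\deg(\kappa)=n<\deg(\lambda)$. Let $\kappa_0$ be the least $n$-Mahlo cardinal, and let $<$ well-order $\mathrm V_{\kappa_0}$ in type $\kappa_0$. The theory of $(\mathrm V_{\kappa_0},\in,<)$ has a $\kappa$-like model by Theorem 4.1. It refutes $\mathrm{Mah}_{n+1}$, so it has no $\lambda$-like model by Proposition 5.2.

For (iii), Theorem 5.4 covers the inaccessible cardinals of finite degree. Every other uncountable cardinal is a successor, a singular strong limit, or $\omega$-Mahlo. In these three cases the recursive enumerability of validity under $\mathrm V=\mathrm L$ is classical; see [S2], [K] and [SS]. $\square$

## 6. A FAILURE OF TRANSFER

We now show that the square hypothesis of Theorem A cannot be replaced by the assumption that $\lambda$ is a non-Mahlo inaccessible. Let
$$T^*=\mathrm{ZFC}+\mathrm V{=}\mathrm L+\text{“there is no inaccessible cardinal”}.$$
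A model of $T^*$ is $\lambda$-like iff its canonical ordering $<_{\mathrm L}$ is $\lambda$-like.

**6.1. Theorem.** *If $\lambda$ is a regular limit of strongly compact cardinals, then $T^*$ has no $\lambda$-like model.*

**Proof.** Suppose $N$ is such a model. Within $N$, let $E$ be the class of uncountable limit cardinals, all of which are singular. Let $C^0_\alpha$ be as in the proof of Theorem 2.2.4. For $\alpha>0$ define $e_\alpha\subseteq\alpha$ as follows.

- If $\alpha\in E$ and $C^0_\alpha$ is unbounded in $\alpha$, then $e_\alpha=C^0_\alpha$.
- For the other $\alpha\in E$, $e_\alpha$ is the $<_{\mathrm L}$-least cofinal subset of $\alpha$ of order type $\omega$.
- If $\alpha\notin E$, then $e_\alpha$ is the interval $[\sup(E\cap\alpha),\alpha)$.

Then $e_\alpha$ is closed and cofinal in $\alpha$, and $e_z=e_\alpha\cap z$ for each limit point $z<\alpha$ of $e_\alpha$. Also $\mathrm{otp}(e_\alpha)<\alpha$ for $\alpha\in E$.

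Returning to V, let $\mu=|\omega^N|^+$, and fix a strongly compact $\theta$ with $\mu<\theta<\lambda$. By a *cut* we mean a proper initial segment $I$ of $\mathrm{Ord}^N$ of cofinality at least $\mu$. Every cut has the following property:

$(*)$ If $s\in N$ is a sequence of length at most $\omega^N$, then the terms of $s$ that lie in $I$ are bounded in $I$. Hence the set of their indices belongs to $N$.

**Claim 1.** *For each cut $I$ there is $\gamma\notin I$ such that $e_\gamma\cap I$ is cofinal in $I$.*

Fix an ordinal $\beta\notin I$. For $x\in I$, consider in $N$ the walk from $\beta$ down to $x$, given by $\beta_0(x)=\beta$ and $\beta_{i+1}(x)=\min(e_{\beta_i(x)}\setminus x)$. By $(*)$ there is a last index $i(x)$ with $\beta_{i(x)}(x)\notin I$.

If $x<x'$ are in $I$, then induction in $N$ shows that the two walks agree up to the index $i(x)$. So $i(x)\le i(x')$. Since the cofinality of $I$ exceeds $|\omega^N|$, the index $i(x)$ is eventually constant. Therefore $\gamma=\beta_{i(x)}(x)$ is eventually constant as well. For all large $x\in I$ we have $\min(e_\gamma\setminus x)\in I$, which proves the claim.

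**Claim 2.** *The set $t(I)=e_\gamma\cap I$ does not depend on the choice of such a $\gamma$.*

Let $\gamma$ and $\gamma'$ be as in Claim 1, and let $x_0\in I$. Within $N$, let $x_{i+1}$ be the least ordinal such that both $e_\gamma$ and $e_{\gamma'}$ meet the interval $(x_i,x_{i+1})$, for as long as there is one. If $x_i\in I$, then $x_{i+1}$ exists and lies in $I$. By $(*)$ and induction in $N$, the sequence has length $\omega^N$ and its supremum $z$ lies in $I$. Thus $e_\gamma\cap z=e_z=e_{\gamma'}\cap z$. Since $x_0$ was arbitrary, the claim follows.

Let $\langle I_\delta:\delta<\lambda\rangle$ be a continuous, strictly increasing chain of initial segments with union $\mathrm{Ord}^N$. When $\mathrm{cf}(\delta)\ge\mu$, put $t_\delta=t(I_\delta)$ and
$$D_\delta=\{\varepsilon<\delta:\varepsilon\text{ is a limit ordinal and }t_\delta\cap I_\varepsilon\text{ is cofinal in }I_\varepsilon\}.$$
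This set is club in $\delta$. By Claim 2, $t_\varepsilon=t_\delta\cap I_\varepsilon$ whenever $\varepsilon\in D_\delta$ and $\mathrm{cf}(\varepsilon)\ge\mu$.

Let $j$ be the ultrapower embedding of V by a uniform $\theta$-complete ultrafilter on $\lambda$. Then $j(\mu)=\mu$, and $\delta^*=\sup j[\lambda]<j(\lambda)$. The cofinality of $\delta^*$ in the ultrapower is at least $\lambda$, so the club $D^*=j(\langle D_\delta\rangle_\delta)_{\delta^*}$ is defined. Since $j$ is continuous at ordinals of cofinality $\mu$, the set
$$Z=\{\varepsilon<\lambda:\mathrm{cf}(\varepsilon)=\mu\text{ and }j(\varepsilon)\in D^*\}$$
is unbounded in $\lambda$. For $\varepsilon<\varepsilon'$ in $Z$, both $j(t_\varepsilon)$ and $j(t_{\varepsilon'})$ are initial segments of $j(\langle t_\delta\rangle_\delta)_{\delta^*}$. By elementarity, $t_\varepsilon$ is an initial segment of $t_{\varepsilon'}$.

Let $X=\bigcup_{\varepsilon\in Z}t_\varepsilon$. This set is cofinal in $\mathrm{Ord}^N$, and for each $x\in\mathrm{Ord}^N$ we have $X\cap x=e_\gamma\cap x$ for some $\gamma>x$. So $X$ is piecewise coded, and $(N,X)$ satisfies ZFC in the expanded language by Fact 2.1.2(d).

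In $(N,X)$ the class $X$ is closed and unbounded. It therefore has a limit point $\alpha\in E$ with $\mathrm{otp}(X\cap\alpha)=\alpha$. But $X\cap\alpha=e_\alpha$, which has order type less than $\alpha$. This is a contradiction. $\square$

**Proof of Theorem C.** Let $\kappa$ be the first inaccessible, and let $\lambda$ be the least inaccessible limit of strongly compact cardinals. The limits of strongly compact cardinals below $\lambda$ form a club containing no inaccessible, so $\lambda$ is not Mahlo.

Add a Jensen square on $\kappa$ by forcing with closed initial segments. This forcing has size $\kappa$ and is ${<}\kappa$-strategically closed; see [BGH, §4]. So $\kappa$ remains the first inaccessible. By [LS], $\lambda$ remains an inaccessible limit of strongly compact cardinals, and it is still not Mahlo.

The theory $T^*$ holds in $\mathrm L_{\kappa_0}$, where $\kappa_0$ is the first inaccessible of L, and it has a definable global well-ordering. In the extension, $T^*$ therefore has a $\kappa$-like model by Theorem 4.1. It has no $\lambda$-like model by Theorem 6.1. $\square$

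## 7. OPEN QUESTIONS

**7.1. Question.** *Does $\mathrm{ZFC}$ prove that the set of $\kappa$-valid sentences is recursively enumerable for every inaccessible $\kappa$?*

- Theorem 5.4 uses square, and Theorem 6.1 shows that the model construction behind it can fail without square. This does not rule out a different axiomatization.

**7.2. Question.** *What is the consistency strength of the existence of inaccessible cardinals $\kappa$ and $\lambda$ such that $\lambda$ is not Mahlo and $\kappa\not\to\lambda$?*

- By Remark 2.2.5 and Theorem 5.1, this statement implies that $0^\#$ exists. Theorem C gives an upper bound.
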